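# Which families of weighted shifts have a common hypercyclic vector?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the σ-compact parameter sets in $\mathbb R^d$ on which the several-parameter Costakis–Sambarino criterion is valid. They are the sets that can be covered, for every $\varepsilon>0$, by the $\varepsilon^n$-neighbourhoods of a sequence of unit Hölder curves. We deduce a sharp entropy test and settle the common hypercyclicity problem for the standard direct sums of shifts over all self-similar sets. We also answer two questions of Bayart, Costa and Menet. For single weighted shifts the size of the parameter set plays no role: a norm-separable family with weights of modulus at least 1 has a residual set of common hypercyclic vectors exactly when its weight products have a common rate of divergence. Finally, we remove Martin's Axiom from a theorem of Beros and Larson.

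## 1. Introduction

Let $X$ be real or complex $\ell^p$ ($1\le p<\infty$) or $c_0$, with basis $e_0,e_1,\dots$. A *weight* is a bounded sequence $w=(w_n)_{n\ge1}$ of nonzero scalars. Put
$$B_we_0=0,\qquad B_we_n=w_ne_{n-1},\qquad P_n(w)=w_1\cdots w_n,\qquad P_0(w)=1 .$$
A vector is *hypercyclic* for an operator if its orbit is dense. We write $HC(W)$ for the set of vectors that are hypercyclic for every $B_w$, $w\in W$. The unweighted backward and forward shifts are $B$ and $S$. Both $\mathbb R^d$ and $X^d$ carry the maximum norm.

Fix $0<\alpha\le1$ and put $s=1/\alpha$. For $a>0$, let $B_{\alpha,a}$ be the shift with $P_n=\exp(an^\alpha)$, so that $B_{1,a}=e^aB$. Call $\Lambda\subset(0,\infty)^d$ **$\alpha$-admissible** if the operators
$$B_{\alpha,\lambda(1)}\oplus\cdots\oplus B_{\alpha,\lambda(d)},\qquad\lambda\in\Lambda, \tag{1}$$
have a common hypercyclic vector in $X^d$. These are the standard test families for common hypercyclicity in several parameters.

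### Previous results

Abakumov and Gordon [AG] proved that $(0,\infty)$ is 1-admissible. They also recorded Borichev's observation that planar 1-admissible sets have measure zero. Costakis and Sambarino [CS] gave a general criterion for one real parameter and raised the problem of several parameters. Bayart and Matheron [BM] treated monotone Lipschitz curves and one-parameter families of shifts.

Bayart, Costa and Menet [BCM] proved that:

- $\alpha$-admissible sets have Hausdorff dimension at most $1/\alpha$, and for $\alpha=1$ this condition is not sufficient;
- sets of "homogeneous box dimension" less than $1/\alpha$ are $\alpha$-admissible;
- Lipschitz curves are 1-admissible.

They also reformulated admissibility exactly in terms of finite covers and hitting times. They left open whether Hausdorff dimension less than $1/\alpha$ suffices, and whether the planar Cantor dust of ratio $1/4$ is 1-admissible [BCM, §1.2 and after Example 4.9].

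Costa [Co] reached the critical exponent for sets with a connected, ordered system of covers, such as cubes and Hölder curves. Costa, Ernst, Mestiri and Mouze [CEMM] treated more general rates of dependence on the parameter. They asked whether the single shifts with $P_n=\exp(an^b)$, $(a,b)\in(0,1]^2$, have a residual set of common hypercyclic vectors [CEMM, Remark 2.4].

Beros and Larson [BL] studied $HC(W)$ for arbitrary $W$. Assuming Martin's Axiom, they found $W\subset\{1,2\}^{\mathbb N}$ for which $HC(W)$ lacks the Baire property. They expected the axiom to be unnecessary.

### The main theorem

The following hypotheses are the several-parameter form of the Costakis–Sambarino conditions, as in [Co].

Let $(T_\lambda)_{\lambda\in\Lambda}$, $\Lambda\subset\mathbb R^d$, be operators on a separable Banach space $Y$, with $(\lambda,y)\mapsto T_\lambda y$ continuous. We call this an **$\alpha$-CS family** if there are a dense set $\mathcal D\subset Y$ and maps $S_{n,\lambda}:\mathcal D\to Y$, with $S_{0,\lambda}=\mathrm{Id}$, satisfying the following. For every compact $K\subset\Lambda$ there is $D>0$ such that, for every $u\in\mathcal D$:

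**(CS1)** There are $\kappa\geq 1$ and a summable sequence $(c_k)$ such that
$$\|T_\lambda^{n+k}S_{n,\mu}u\|\le c_k,\qquad \|T_\lambda^{n}S_{n+k,\mu}u\|\le c_k$$
whenever $n\ge0$, $k\ge\kappa$, $\lambda,\mu\in K$ and $\|\lambda-\mu\|\le D\,(k/(n+k))^\alpha$.

**(CS2)** For every $\eta>0$ there is $\tau>0$ such that $\|T^n_\lambda S_{n,\mu}u-u\|<\eta$ whenever $n\ge1$, $\lambda,\mu\in K$ and $\|\lambda-\mu\|\le\tau n^{-\alpha}$.

A *unit $\alpha$-curve* is the image $\Gamma$ of a map $\gamma:[0,1]\to\mathbb R^d$ with $\|\gamma(t)-\gamma(t')\|\le|t-t'|^\alpha$. For $\alpha=1$ this is a curve of length at most 1. We write $\Gamma(r)$ for its open $r$-neighbourhood.

**Definition.** A set $\Lambda\subset\mathbb R^d$ is **$\alpha$-traceable** if for every $\varepsilon\in(0,1)$ there are unit $\alpha$-curves $\Gamma_1,\Gamma_2,\dots$ such that
$$\Lambda\subset\bigcup_{n\ge1}\Gamma_n(\varepsilon^n).$$

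With points in place of curves, this is Appell's notion of a microscopic set.

**Theorem 1.** *For a σ-compact set $\Lambda\subset\mathbb R^d$, the following are equivalent.*

*(a) $\Lambda$ is $\alpha$-traceable.*

*(b) Every $\alpha$-CS family indexed by $\Lambda$ has a residual set of common hypercyclic vectors.*

*(c) For every $m$ and every Lipschitz map $f:\Lambda\to(0,\infty)^m$, the set $f(\Lambda)$ is $\alpha$-admissible.*

*When $\alpha=1$ they are also equivalent to:*

*(d) Every translate of a compact subset of $\Lambda$ that lies in $(0,\infty)^d$ is 1-admissible.*

The next result shows that the translates in (d) are needed. In particular, no translation-invariant condition, such as one on dimension, measure or rectifiability, is equivalent to 1-admissibility itself.

**Proposition 2.** *(i) If a bounded set is 1-admissible, then for some $\varepsilon<1$ there are unit 1-curves $\Gamma_n$ such that each of its points lies in infinitely many $\Gamma_n(\varepsilon^n)$.*

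*(ii) There is a compact 1-admissible set in $(0,\infty)^2$ with a translate in $(0,\infty)^2$ that is not 1-admissible.*

### A sharp entropy test

For a nonempty bounded set $K$, let $N_j(K)$ be the number of half-open dyadic cubes of side $2^{-j}$ that meet $K$. Put
$$\Phi_k(K)=\sum_{j=0}^kN_j(K)\,2^{-j/\alpha}.$$

A *Cantor dust* is a translate of $C^d$, where $C$ is built as follows. Start with an interval of length $r_0$. In each interval of length $r_j$, keep the two end intervals of length $r_{j+1}$. We require $\sup_j r_{j+1}/r_j<1/2$.

**Theorem 3.** *(i) Every nonempty bounded set $K\subset\mathbb R^d$ with*
$$\sum_k\frac1{\Phi_k(K)}=\infty \tag{2}$$
*is $\alpha$-traceable. In particular, $N_j(K)=O(2^{j/\alpha}\log j)$ suffices.*

*(ii) A Cantor dust $K\subset(0,\infty)^d$ is $\alpha$-admissible if and only if (2) holds, and this is equivalent to*
$$\sum_m\frac{\log(r_m/r_{m+1})}{\sum_{j\le m}2^{dj}r_j^{1/\alpha}}=\infty. \tag{3}$$

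The sets covered by Costa's criterion satisfy $N_j=O(2^{j/\alpha})$. Part (i) needs no connectedness or homogeneity.

**Corollary 4.** *The following hold for subsets of $(0,\infty)^d$.*

1. *A self-similar set, with arbitrary overlaps, is $\alpha$-admissible if and only if its Hausdorff dimension is at most $1/\alpha$. In particular, the planar Cantor dust of ratio $1/4$ is 1-admissible.*
2. *If $d>1/\alpha$, some compact set of Hausdorff dimension zero is not $\alpha$-admissible.*
3. *A planar Cantor dust with $r_j=4^{-j}(\log j)^\beta$ for large $j$ is 1-admissible if and only if $\beta\le1$.*
4. *Every curve with a modulus of continuity $\omega$ satisfying $\int_0^1dh/\omega(h)=\infty$ is 1-admissible.*

Items 1 and 2 answer the two questions from [BCM].

### Single shifts

For a set $W$ of weights, consider the growth condition

**(G)** There is a sequence $g_n\to\infty$ such that each $w\in W$ satisfies $|P_n(w)|\ge g_n$ for all but finitely many $n$.

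**Theorem 5.** *Let $W$ be a norm-separable subset of $\ell^\infty$, with $\inf_n|w_n|>0$ for each $w\in W$.*

*(i) If (G) holds, then $HC(W)$ is residual.*

*(ii) If $|w_n|\ge1$ for all $n$ and all $w\in W$, the converse holds. This direction does not need separability.*

*(iii) If $|w_n|\ge1$ for all $n$ and all $w\in W$, and $W$ is σ-compact for pointwise convergence, then $HC(W)$ is residual as soon as each $B_w$ is hypercyclic.*

There is no monotonicity, Lipschitz or dimension assumption. For example, all shifts whose weights converge to a limit of modulus greater than 1 share a residual set of hypercyclic vectors. The weights with $P_n=\exp(an^b)$, $(a,b)\in(0,1]^2$, also lie in the separable space of convergent sequences, and they satisfy (G) with $g_n=n$. So the question from [CEMM] has a positive answer.

Part (iii) contrasts with the path of shifts without a common hypercyclic vector constructed by Chan and Sanders [ChS].

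**Theorem 6 (ZFC).** *There is $W\subset\{1,2\}^{\mathbb N}$ such that $HC(W)$ does not have the Baire property.*

## 2. Proof of Theorem 1

We use McShane's extension theorem: a real $\alpha$-Hölder function on a subset of $\mathbb R$ extends to $\mathbb R$ with the same constant. Applied coordinatewise, it holds for maps into $\mathbb R^d$.

### (a) implies (b)

We follow the Baire category scheme of [CS]. The new step is to run through the curves $\Gamma_m$ in logarithmic time.

The set $\Lambda$ is a countable union of compact sets $K$ with $\operatorname{diam}K\le D/2$, where $D$ is valid for $K$ in (CS1). Fix such a $K$. For nonempty open $V\subset Y$, the set
$$\{y:\ \forall\lambda\in K\ \exists n\ \ T_\lambda^ny\in V\}$$
is open by compactness. It suffices to show that it is dense. So let $u,v\in\mathcal D$ and $\eta>0$. We find $y$ within $\eta$ of $u$ whose orbit under each $T_\lambda$, $\lambda\in K$, comes within $4\eta$ of $v$.

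Take $\kappa$ and $(c_k)$ valid for both $u$ and $v$, and take $N\ge\kappa$ with $\sum_{k\ge N}c_k<\eta$. Take $\tau\le\min(1,D/3)$ as in (CS2) for $v$ and $\eta$. Choose $M\ge1$ with
$$e^M\ge2N,\qquad(2N/M)^\alpha\le\tau/4,$$
and put $\varepsilon=\tau e^{-3M}/4$. By (a) and compactness, $K\subset\bigcup_{m\le m_0}\Gamma_m(\varepsilon^m)$ for some unit $\alpha$-curves with parametrizations $\gamma_m$.

For $m\le m_0$ and each multiple $n$ of $N$ in $J_m=[e^{2mM},e^{(2m+1)M}]$, put
$$z_n=\gamma_m\Big(\frac{\log n}M-2m\Big).$$
Every $\lambda\in K$ satisfies
$$\|\lambda-z_n\|\le\tfrac12\tau n^{-\alpha} \tag{4}$$
for one of these $n$. Indeed, $\lambda$ is within $\varepsilon^m$ of $\gamma_m(M^{-1}\log t-2m)$ for some $m$ and some $t\in J_m$. Choose a multiple $n\in J_m$ of $N$ with $|n-t|\le N$. Then $|\log n-\log t|\le2N/n$, so
$$\|\lambda-z_n\|\le\varepsilon^m+(2N/(Mn))^\alpha .$$
Each term is at most $\tau n^{-\alpha}/4$.

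Let $I$ be the finite set of those $n$ for which some point of $K$ satisfies (4). For $n\in I$ choose such a point $\lambda_n$, and put
$$y=u+\sum_{n\in I}S_{n,\lambda_n}v .$$
By (CS1), $\|y-u\|<\eta$.

Fix $\lambda\in K$ and $n\in I$ satisfying (4). Then $\|\lambda-\lambda_n\|\le\tau n^{-\alpha}$. For $n'\in I\setminus\{n\}$ put $\rho=|n-n'|/\max(n,n')$. We claim that
$$\|\lambda-\lambda_{n'}\|\le D\rho^\alpha .$$
If $\rho>1/2$, this follows from $\operatorname{diam}K\le D/2$. If $\rho\le1/2$, then $n$ and $n'$ lie in the same $J_m$, and each of $1/n$, $1/n'$ and $|\log(n'/n)|$ is at most $2\rho$. Passing through $z_n$ and $z_{n'}$ gives
$$\|\lambda-\lambda_{n'}\|\le\tfrac12\tau n^{-\alpha}+(2\rho/M)^\alpha+\tfrac12\tau n'^{-\alpha}\le3\tau\rho^\alpha\le D\rho^\alpha .$$
Thus (CS2) applies to the term $n$ of $y$, and (CS1) applies to $u$ and to all the other terms. We obtain
$$\|T_\lambda^ny-v\|\le c_n+\eta+2\sum_{k\ge N}c_k<4\eta .$$

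This proves (b). The argument applies unchanged to F-spaces, and to sequences $T_{n,\lambda}$ in place of powers.

### (b) implies (c)

The CS property is preserved by a Lipschitz change of parameter. So it suffices to show that (1) is an $\alpha$-CS family on the whole positive orthant.

The operators depend norm-continuously on $\lambda$. Let $\mathcal D$ consist of the tuples of finitely supported vectors. By linearity, we need only consider one summand and $u=e_l$. Let $a,a'$ be the corresponding coordinates of $\lambda,\mu$, and put
$$S_{n,\mu}e_l=\exp\big(a'l^\alpha-a'(n+l)^\alpha\big)e_{n+l}.$$
Then $B_{\alpha,a}^{n+k}S_{n,\mu}e_l=0$ for $k>l$, and
$$B_{\alpha,a}^nS_{n+k,\mu}e_l=\exp\big((a-a')(n+k+l)^\alpha+a'l^\alpha-a(k+l)^\alpha\big)e_{k+l}.$$

Choose $D,b>0$ so that all coordinates of points of $K$ lie in $[2D,b]$. Suppose $|a-a'|\le D(k/(n+k))^\alpha$. Since $k(n+k+l)\le(n+k)(k+l)$, the exponent is at most $bl^\alpha-D(k+l)^\alpha$. This gives (CS1). For $k=0$ the exponent has modulus at most $|a-a'|n^\alpha$, which gives (CS2).

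Traceability passes to subsets and translates, so we have also proved that (a) implies (d).

### The converse implications

The computation in the next lemma comes from [BCM, §2].

**Lemma 7.** *Let $K\subset(0,b]^d$ be $\alpha$-admissible. There are relatively open sets $E_n\subset K$, $n\ge1$, of diameter less than $n^{-\alpha}$, such that every point of $K$ lies in infinitely many $E_n$, and*
$$\lambda(i)-\mu(i)\le b\,\big(\log(n'/n)\big)^\alpha\qquad(\lambda\in E_n,\ \mu\in E_{n'},\ n<n',\ i\le d). \tag{5}$$

*Proof.* Let $T_\lambda$ denote the operator (1), and let $x=(x^1,\dots,x^d)$ be a common hypercyclic vector. Put
$$E_n=\{\lambda\in K:\ \|T_\lambda^nx-(e_0,\dots,e_0)\|<1/3\}.$$
Every point of $K$ lies in infinitely many $E_n$. On $E_n$ we have $2/3<|x^i_n|e^{\lambda(i)n^\alpha}<4/3$, so $\operatorname{diam}E_n\le n^{-\alpha}\log2$.

For $\lambda,\mu$ as in (5), coordinate $n'-n$ of $T^n_\lambda x$ and coordinate $0$ of $T_\mu^{n'}x$ give
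$$|x^i_{n'}|\,e^{\lambda(i)(n'^\alpha-(n'-n)^\alpha)}<\tfrac13<|x^i_{n'}|\,e^{\mu(i)n'^\alpha}.$$
Hence $\lambda(i)-\mu(i)<\lambda(i)(1-n/n')^\alpha$, which implies (5). ∎

Assume (c), or assume (d) with $\alpha=1$. Fix $\varepsilon\in(0,1)$ and define $M$ by $e^{-\alpha M}=\varepsilon$.

**Claim.** *For every compact $K\subset\Lambda$ of sufficiently small diameter, there are unit $\alpha$-curves $\Gamma_k$ such that each point of $K$ lies in infinitely many $\Gamma_k(\varepsilon^k)$.*

The claim implies (a). Write $\Lambda$ as a union of such compact sets $K_1,K_2,\dots$. By compactness, $K_1$ is covered using indices $1\le k\le k_1$. Then $K_2$ is covered using indices $k_1<k\le k_2$, and so on.

To prove the claim, we obtain sets $E_n\subset K$ from Lemma 7 and choose a point $\lambda_n$ in each nonempty one. It suffices to put all $\lambda_n$ with $kM\le\log n<(k+1)M$ on a single unit $\alpha$-curve, because the corresponding $E_n$ have diameter less than $\varepsilon^k$.

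*Under (c).* Let $b=M^{-\alpha}$ and suppose $\operatorname{diam}K\le b/3$. Fix $z\in K$. Let $h(\lambda)$ be $\lambda-z$ with each coordinate truncated to $[-b/3,b/3]$, and put
$$f(\lambda)=\big(\tfrac b2\mathbf 1+h(\lambda),\ \tfrac b2\mathbf 1-h(\lambda)\big)\in(0,b)^{2d}.$$
This map is Lipschitz on $\Lambda$ and isometric on $K$. Apply Lemma 7 to $f(K)$ and pull the sets back to $K$. Since both signs occur in $f$, (5) gives
$$\|\lambda_n-\lambda_{n'}\|\le\Big|\frac{\log n}M-\frac{\log n'}M\Big|^\alpha .$$
McShane's theorem supplies the curve.

*Under (d).* Let $b=1/(d(2M+1))$ and suppose $\operatorname{diam}K<b$. Translate $K$ into $(0,b]^d$ and apply Lemma 7. Join the points $\lambda_n$ with $kM\le\log n<(k+1)M$ in order. By (5), the decreases of any one coordinate add up to at most $bM$. Its total variation is therefore at most $2bM+b$. The polygon has length at most $db(2M+1)=1$.

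This completes the proof of Theorem 1. ∎

## 3. Proof of Theorem 3(i)

The difficulty is that $K$ may be distributed quite differently at different scales. We handle this with a fair-division lemma in the spirit of Kraft's inequality. In this section, "interval" means a nonempty interval $[x,y)$.

**Lemma 8.** *Let $\nu_1,\dots,\nu_m$ be finite measures on $[0,1)$ with continuous, strictly increasing distribution functions. Suppose*
$$\sum_{k=1}^m\frac1{\nu_k([0,1))}\ge1 .$$
*Then $[0,1)$ can be partitioned into intervals with labels in $\{1,\dots,m\}$ so that:*

- *an interval $J$ with label $k$ satisfies $\nu_k(J)\le1$;*
- *at most $2k+1$ intervals have label at most $k$.*

*Proof.* Before step $k$, the unlabelled set $R$ will be a nonempty finite union of intervals with
$$\sum_{j=k}^m\frac1{\nu_j(R)}\ge1. \tag{6}$$
Initially $R=[0,1)$. Put $L=\nu_k(R)$. If $L\le1$, give label $k$ to all components of $R$ and stop. By (6), this happens at step $m$ at the latest.

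Suppose $L>1$. The map $x\mapsto\nu_k(R\cap[0,x))$ is an increasing bijection from $R$ onto $[0,L)$, which we regard as a circle. Let $A\subset R$ be the preimage of a uniformly random half-open arc of length 1. Each point of $R$ belongs to $A$ with probability $1/L$, so
$$\mathbb E\,\nu_j(R\setminus A)=(1-1/L)\,\nu_j(R)\quad\text{for every }j.$$
By Jensen's inequality and (6),
$$\mathbb E\sum_{j>k}\frac1{\nu_j(R\setminus A)}\ \ge\ \frac1{1-1/L}\sum_{j>k}\frac1{\nu_j(R)}\ \ge\ 1 .$$
Choose $A$ for which the sum on the left is at least 1. Give its components label $k$, and continue with $R\setminus A$.

Each step creates at most two new endpoints. So at most $2k+1$ intervals are labelled in the first $k$ steps. ∎

The union of two traceable sets is traceable: cover each with parameter $\varepsilon^2$ and interleave the curves. Condition (2) passes to nonempty subsets. We may therefore assume $K\subset[0,1)^d$.

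Order the dyadic cubes of each level lexicographically, so that children of earlier cubes come earlier. For $x\in K$, let $\pi_j(x)\in\{0,\dots,N_j-1\}$ be the rank of its level-$j$ cube among those meeting $K$. Put
$$F_k(x)=\sum_{j=1}^k2^{-(j-1)s}\pi_j(x)\in[0,2^s\Phi_k].$$
This function is constant on level-$k$ cubes and respects their order.

Suppose $x,y\in K$ first lie in different cubes at level $j\le k$. The nonzero differences $\pi_i(x)-\pi_i(y)$ all have the same sign, so
$$\|x-y\|\le2^{-(j-1)}\le|F_k(x)-F_k(y)|^\alpha .$$
Choose one point of $K$ in each level-$k$ cube meeting $K$. On these points, the map $F_k(x)\mapsto x$ is $\alpha$-Hölder with constant 1. Extending it by McShane's theorem gives:

**(∗)** *A subset of $K$ on which $F_k$ has oscillation at most 1 lies in $\Gamma(2^{-k})$ for some unit $\alpha$-curve $\Gamma$.*

Given $\varepsilon$, choose an integer $M$ with $2^{-M/3}\le\varepsilon$. Since $\Phi_k\ge1$ is nondecreasing, (2) provides $m$ with
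$$\sum_{k=1}^m\frac1{1+2^s\Phi_{Mk}}\ge1 .$$
List the level-$Mm$ cubes meeting $K$ in order as $Q_0,\dots,Q_{q-1}$. For $k\le m$, let $G_k$ be the piecewise linear function on $[0,1]$ with
$$G_k(i/q)=F_{Mk}(Q_i)+i/q\quad(0\le i<q),\qquad G_k(1)=F_{Mk}(Q_{q-1})+1 .$$
It is strictly increasing, and $\nu_k=dG_k$ has mass at most $1+2^s\Phi_{Mk}$.

Apply Lemma 8, and list the resulting intervals $J_1,J_2,\dots$ in order of nondecreasing label. If $J_n$ has label $k$, then $n\le 3k$. Moreover, $F_{Mk}$ has oscillation at most $\nu_k(J_n)\le1$ on
$$K_n=K\cap\bigcup_{i/q\in J_n}Q_i .$$
By (∗), $K_n\subset\Gamma_n(2^{-Mk})\subset\Gamma_n(\varepsilon^n)$ for a unit $\alpha$-curve $\Gamma_n$. The sets $K_n$ cover $K$. ∎

## 4. Cantor dusts and applications

### Proof of Theorem 3(ii)

Put $\rho=\sup_j r_{j+1}/r_j<1/2$ and $\Psi_m=\sum_{j\le m}2^{dj}r_j^s$. Constants implicit in $\lesssim$ depend only on $K$ and $\alpha$.

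For large $k$, define $m(k)$ by $r_{m(k)+1}\le2^{-k}<r_{m(k)}$. For large $m$, the number of $k$ with $m(k)=m$ is within a factor 2 of $\log_2(r_m/r_{m+1})$. Thus (3) is equivalent to
$$\sum_k1/\Psi_{m(k)}=\infty. \tag{7}$$

If $m(j)=i$, then $N_j(K)\le2^d\,2^{d(i+1)}$. The sum of $2^{-js}$ over these $j$ is at most $2r_i^s$. Hence $\Phi_k\lesssim\Psi_{m(k)}$, and (7) implies (2). By Theorems 3(i) and 1, (2) implies admissibility. It remains to show that admissibility implies (7).

Take the sets $E_n$ from Lemma 7. Let $U_k$ be the union of those with $2^k\le n^\alpha<2^{k+1}$. Fix a large $k$. Choose a point in each nonempty $E_n$ in this range, and list the points in order of increasing $n$ as $\lambda_1,\dots,\lambda_q$. By (5) and telescoping, each coordinate $i$ satisfies
$$\sum_{t<q}\big(\lambda_t(i)-\lambda_{t+1}(i)\big)_+^s\le b^ss\log2. \tag{8}$$

Let $V_j$ be the number of level-$j$ construction cubes of $K$ that contain one of these points. We claim that
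$$\sum_{j\ge0}V_jr_j^s\lesssim1. \tag{9}$$

For a point $a$ in one of the $d$ Cantor factors, let $\pi_j(a)\in\{0,\dots,2^j-1\}$ be the rank, from the left, of its level-$j$ interval. Then $V_j$ is at most 1 plus the sum over $i$ of the total variations of $t\mapsto\pi_j(\lambda_t(i))$. Total variation equals net change plus twice the sum of the decreases. Hence
$$V_j\le1+d2^j+2\sum_{i,t}\big(\pi_j(\lambda_t(i))-\pi_j(\lambda_{t+1}(i))\big)_+ .$$
Suppose $a>a'$ lie in the same level-$h$ interval but in different level-$(h+1)$ intervals. Then $a-a'\ge(1-2\rho)r_h$, and
$$\sum_j\big(\pi_j(a)-\pi_j(a')\big)r_j^s\le r_h^s\sum_{j>h}(2\rho)^{j-h}\lesssim(a-a')^s .$$
Since also $\sum_j2^jr_j^s<\infty$, (9) follows from (8).

Let $\nu$ be the probability measure on $K$ giving mass $2^{-dj}$ to each level-$j$ construction cube. Put $m=m(k)$. For $j\le m$ we have $V_j2^{-dj}\ge V_m2^{-dm}$, so (9) gives $V_m2^{-dm}\lesssim1/\Psi_m$.

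Each $E_n$ making up $U_k$ has diameter less than $r_m$. The $r_m$-neighbourhood of a level-$m$ cube meets at most $3^d$ such cubes. Therefore
$$\nu(U_k)\le3^dV_m2^{-dm}\lesssim1/\Psi_{m(k)} .$$
Every point of $K$ lies in infinitely many $U_k$, so the Borel–Cantelli lemma gives (7). ∎

### Proof of Corollary 4

**1.** Necessity is [BCM, Corollary 1.3]. It also follows from the diameter bound in Lemma 7.

For sufficiency we recall an argument of Falconer [F]. Let $K$ be the attractor of finitely many contracting similarities, not a single point, and let $\sigma=\dim_HK$. For small $r$, take $N\geq2$ points of $K$ at mutual Euclidean distances greater than $2r$. Each lies in a copy $\varphi_i(K)$ of diameter between $cr$ and $r$, where $\varphi_i$ is a composition of the generating maps and $c>0$ is fixed.

These copies are disjoint, and the attractor of $\varphi_1,\dots,\varphi_N$ lies in $K$. By the Moran–Hutchinson formula [H], its dimension $\sigma'\le\sigma$ satisfies $\sum_i\operatorname{ratio}(\varphi_i)^{\sigma'}=1$. Hence $\sum_i\operatorname{ratio}(\varphi_i)^\sigma\le1$, and $N=O(r^{-\sigma})$. If $\sigma\le1/\alpha$, it follows that $\Phi_k=O(k)$. Theorems 3(i) and 1 now apply.

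**2.** Since $d>s$, there is $\rho<1/2$ with $\theta=2^d\rho^s>1$. Put $r_0=1$ and $r_{j+1}=\rho r_j$, except at infinitely many indices $J$, where we put $r_{J+1}=e^{-J^2}r_J$. Choose these indices successively, each so large that
$$e^{-J^2}\le\rho,\qquad2^{dJ}r_J^s\ge\theta^{J/2}.$$
The dust is covered by $2^{d(J+1)}$ cubes of side at most $e^{-J^2}$, so it has Hausdorff dimension zero.

From $J$ up to the next exceptional index,
$$\Psi_{J+i}\ge\theta^{J/2}\max(1,e^{-sJ^2}\theta^i).$$
This range of indices contributes $O(J^2\theta^{-J/2})$ to the series in (3). So the series converges.

**3.** Here $\Psi_m\asymp m(\log m)^\beta$, and we apply (3).

**4.** Let $f:[0,1]\to(0,\infty)^d$ have modulus $\omega$, which we take to be an increasing homeomorphism of $[0,\infty)$. Extend $f$ as a constant beyond 1. Let $\varepsilon=1/q$ with $q\ge2$ an integer, and define $h_n$ by $\omega(h_n)=\varepsilon^n/2$.

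The polygon through the points $f(t+jh_n)$, $0\le j\le q^n$, has length at most 1. Its $\varepsilon^n$-neighbourhood contains $f([t,t+q^nh_n])$. Since
$$\int_{h_{n+1}}^{h_n}\frac{dh}{\omega(h)}\le2q^{n+1}h_n,$$
we have $\sum_nq^nh_n=\infty$. Consecutive intervals of these lengths cover $[0,1]$, so the curve is 1-traceable. ∎

## 5. Proof of Proposition 2

**(i)** Suppose the set lies in $(0,b]^d$. Run the argument for (d) in Section 2 with $M=1$. It gives polygons of length at most $3db$ whose $e^{-k}$-neighbourhoods, $k\geq1$, cover each point infinitely often. Cut each polygon into $q=\lceil3db\rceil$ unit curves, list them in order, and take $\varepsilon=e^{-1/q}$.

**(ii)** We construct a compact set $K$ that is 1-admissible but not 1-traceable. By Theorem 1(d), some compact subset of $K$ then has the required property.

*Construction.* Start with the square $[9,10]^2$. Process squares one at a time, generation by generation. Given a square $Q$ of side $\ell$, choose an integer $m\ge2$ and put
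$$t=t_Q=m\ell,\qquad h=\ell/(8m).$$
Divide $Q$ into an $m\times m$ grid. The children of $Q$ are the closed squares of side $e^{-t}$ concentric with the cells. Choose $m$ so large that
$$e^{-t}<\ell/m,\qquad he^{t/4}\ge t\ge10,$$
and $t$ is at least four times all earlier values. Let $K$ be the intersection, over all generations, of the union of the squares in that generation.

*Admissibility.* We use [BCM, Theorem 2.2]. A compact set $K$ is 1-admissible if, for all $\tau>0$ and $N\geq 1$, there are finitely many integers $n_k\ge N$ and points $\lambda_k\in(0,\infty)^d$ such that
$$K\subset\bigcup_k\prod_i\big[\lambda_k(i)-\tau/n_k,\ \lambda_k(i)\big],$$
$$n_{k+1}-n_k\ge N,\qquad n_{k+1}\lambda_{k+1}(i)-n_k\lambda_k(i)\ge N\quad\text{for all }i. \tag{10}$$
(Over either scalar field, the Baire argument for a finitely supported target $(v_i)_i$ uses the vector $(\sum_ke^{-n_k\lambda_k(i)}S^{n_k}v_i)_i$.)

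Take a generation in which every $t=t_Q$ satisfies $t\ge N$ and $2e^{-t/2}\le\tau$. For each square $Q$ of this generation, list the upper right corners $\lambda_k$ of its children by snaking through the grid. Consecutive corners are at distance $\ell/m=8h$. Assign them the times
$$n_1=\lceil e^{t/4}\rceil,\qquad n_{k+1}=\lceil(1+h)n_k\rceil .$$
All these times are at most $2e^{t/4}(1+2h)^{m^2}\le2e^{t/2}$. So the side of a child is at most $\tau/n_k$. Also $n_{k+1}-n_k\ge hn_k\ge t$, and
$$n_{k+1}\lambda_{k+1}(i)-n_k\lambda_k(i)\ge9hn_k-8hn_k\ge t .$$
Concatenate the lists in increasing order of $t_Q$. Between lists, the time jumps from at most $2e^{t/2}$ to at least $e^t$, while all coordinates lie in $[9,10]$. So (10) holds there too.

*Non-traceability.* There is a constant $A$ such that $\Gamma(r)$ has area at most $Ar$ for every unit 1-curve $\Gamma$ and every $r\le2$. Put $c=1/(2A)$, and choose $\varepsilon$ so small that
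$$A\sum_{n\ge1}(\varepsilon e^{2/c})^n<\tfrac12 .$$
Let $\Gamma_n$ be any unit 1-curves. Call a square of side $\ell$ *free* if it misses $\Gamma_n(\varepsilon^n)$ for all $1\le n\le c\log(1/\ell)$. The initial square is free. We show that every free square $Q$ has a free child.

If $\Gamma_n(\varepsilon^n)$ meets a child, then the cell of that child lies in $\Gamma_n(\varepsilon^n+\ell/m)$. So the proportion of children it meets is at most $A(\varepsilon^n\ell^{-2}+1/t)$. Only the indices with $c\log(1/\ell)<n\le ct$ matter, and for them $\ell^{-2}<e^{2n/c}$. The total proportion is therefore less than $\frac12+Ac=1$.

A nested sequence of free squares gives a point of $K$ outside every $\Gamma_n(\varepsilon^n)$. ∎

## 6. Proof of Theorem 5

### Part (i)

Within a small ball of $\ell^\infty$, the logarithms of the weight products move slowly relative to one another. We build a vector that sweeps past all of them, testing all arguments along the way.

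Replacing $g$ by a smaller sequence and splitting $W$ into countably many pieces, we may assume that $g$ is positive and nondecreasing, and that for all $w\in W$ and all $n$,
$$C^{-1}\le|w_n|\le C,\qquad|P_n(w)|\ge g_n .$$

Fix $v=\sum_{l<L}v_le_l$ and $\eta>0$, and put $A=\sum_l|v_l|C^l$. Choose an integer $q\geq1$ with $A(e^{7/q}-1)<\eta$, and put $\sigma=q^{-2}$. Then choose $N\ge L$ with
$$\frac A{g_N(1-e^{-\sigma/2})}<\eta,$$
and put $\delta=\sigma/(4N)$.

By separability, $W$ is a countable union of sets $V$ of the following kind. There is $u\in V$ such that every $w\in V$ can be written as $w_n=u_ne^{\theta_n(w)}$ with $|\theta_n(w)|\le\delta$. In the real case the $\theta_n(w)$ are real. We show that
$$\{x:\ \forall w\in V\ \exists n\ \ \|B_w^nx-v\|<3\eta\} \tag{11}$$
has dense interior. Intersecting over countably many $v$, $\eta$ and $V$ then proves (i).

Put
$$R_n(w)=\sum_{k\le n}\theta_k(w),\qquad m_n=\inf_{w\in V}\operatorname{Re}R_n(w),$$
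$$Q_n=P_n(u)e^{m_n},\qquad Z_n(w)=R_n(w)-m_n .$$
Then $P_n(w)=Q_ne^{Z_n(w)}$ and $|Q_n|=\inf_{w\in V}|P_n(w)|\in[g_n,C^n]$. Since $|m_{n+1}-m_n|\le\delta$,
$$Z_0=0,\qquad\operatorname{Re}Z_n\ge0,\qquad|Z_{n+1}-Z_n|\le\frac\sigma{2N}. \tag{12}$$

Given an integer $n_0$, put $n_j=n_0+jN$. Put $\zeta_j=j\sigma+2\pi ij/q$ in the complex case and $\zeta_j=j\sigma$ in the real case. Define
$$y=\sum_{j\ge0}e^{-\zeta_j}\sum_{l<L}v_l\frac{Q_l}{Q_{n_j+l}}\,e_{n_j+l}.$$
Then $\|y\|\le A/(g_{n_0}(1-e^{-\sigma}))$, which tends to 0 as $n_0\to\infty$. For $w\in V$, writing $Z_n=Z_n(w)$, we have
$$B_w^{n_j}y=\sum_{l<L}v_le^{Z_{n_j+l}-Z_l-\zeta_j}e_l+\sum_{k>j}\sum_{l<L}\frac{v_lQ_l\,e^{Z_{n_k+l}-\zeta_k}}{P_{(k-j)N+l}(w)}\,e_{(k-j)N+l}. \tag{13}$$

Let $D_j=\operatorname{Re}(Z_{n_j}-\zeta_j)$. By (12), $0\le D_0\le\sigma n_0/(2N)$ and
$$-3\sigma/2\le D_{j+1}-D_j\le-\sigma/2 .$$
Let $j_0$ be the first index with $D_{j_0}\le0$. Then $D_{j_0}\ge-3\sigma/2$ and $j_0\le1+n_0/N$.

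Choose $j$ with $j_0\le j<j_0+q$ such that $\operatorname{Im}\zeta_j$ is within $\pi/q$ of $\operatorname{Im}Z_{n_{j_0}}$ modulo $2\pi$. Then $-3/(2q)\le D_j\le0$. By (12), every exponent in the first sum of (13) is within
$$\frac3{2q}+\frac\pi q+\frac1{2q}+\sigma<\frac7q$$
of $2\pi i\mathbb Z$. That sum is therefore within $\eta$ of $v$.

In the second sum, the denominators have modulus at least $g_N$, and
$$\operatorname{Re}(Z_{n_k+l}-\zeta_k)\le D_k+\sigma/2\le-(k-j-1)\sigma/2 .$$
Its norm is less than $\eta$ by the choice of $N$. Thus $\|B_w^{n_j}y-v\|<2\eta$, with $n_j$ bounded independently of $w\in V$.

If $x$ is finitely supported and $n_0$ lies beyond its support, the same estimate holds for $x+y$. Since $\|B_w\|\le C$, a whole neighbourhood of $x+y$ lies in (11). Letting $n_0\to\infty$ shows that (11) has dense interior. ∎

### Part (ii)

Let $O_1\supset O_2\supset\cdots$ be dense open sets whose intersection lies in $HC(W)$. Put $\rho_0=1$. Inductively choose a finitely supported $z_k$ with $\|z_k\|\le\rho_{k-1}/4$ such that all the points
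$$z_k+\sum_{j\in F}z_j,\qquad F\subset\{1,\dots,k-1\},$$
lie in $O_k$. This is possible because a finite intersection of translates of $O_k$ is dense and open. Then choose $0<\rho_k\le\rho_{k-1}/4$ so that the $\rho_k$-balls about these points lie in $O_k$.

We have $\|z_k\|\le4^{-k}$ and $\sum_{j>k}\|z_j\|<\rho_k$. So $\sum_{k\in I}z_k\in HC(W)$ for every infinite set $I$.

Choose $t_1<t_2<\cdots$ with $z_k$ supported in $[0,t_k]$. Since $|w_n|\ge1$,
$$\sup_n\|B_w^nz_k\|\le4^{-k}|P_{t_k}(w)| .$$
If the set $I=\{k:|P_{t_k}(w)|\le2^k\}$ were infinite for some $w\in W$, then $\sum_{k\in I}z_k$ would have a bounded orbit under $B_w$. This is impossible. Hence (G) holds with $g_n=2^k$ for $t_k\le n<t_{k+1}$. ∎

### Part (iii)

Here $\|B_w^n\|\le\sup_m|P_m(w)|$, so hypercyclicity forces $|P_n(w)|$ to increase to infinity. By Dini's theorem applied to $1/|P_n|$, the divergence is uniform on each pointwise compact subset of $W$. This gives countably many rates. Any sequence $g_n\to\infty$ that is eventually below each of them witnesses (G). ∎

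**Remark.** Separability cannot be dropped from (i) or (iii). Given $x$, choose $w_n\in\{2,3\}$ successively so that $|P_n(w)x_n-1|\ge1/5$ for all $n\geq1$. Then $x$ is not hypercyclic for $B_w$. So $HC(\{2,3\}^{\mathbb N})=\emptyset$.

## 7. Proof of Theorem 6

We adapt the classical even–odd argument showing that a nonprincipal ultrafilter lacks the Baire property.

Put $p_1=1$ and $p_{i+1}=(i^3+i+1)p_i+i+1$. For $A\subset\{1,2,\dots\}$, let $w^A_n=2$ if $p_i-i<n\le p_i$ for some $i\in A$, and let $w_n^A=1$ otherwise. With $h_i(A)=\sum_{j\in A,\,j\le i}j\le i^2$, we have
$$P_n(w^A)=2^{h_i(A)}\qquad\text{for }p_i\le n\le(i^3+i+1)p_i. \tag{14}$$
Let $\mathcal U$ be a nonprincipal ultrafilter and put $W=\{w^A:A\in\mathcal U\}$.

The set $HC(W)$ is invariant under translation by finitely supported vectors, and these are dense. If it had the Baire property, it would therefore be meagre or residual. We exclude both cases.

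**It is not residual.** Given $g_n\to\infty$, choose $i_1<i_2<\cdots$ with $g_{p_{i_{k+1}}}>2^{i_k^2}$. For one parity of $k$, the union $A$ of the intervals $(i_k,i_{k+1}]$ belongs to $\mathcal U$. For $k$ of the other parity,
$$P_{p_{i_{k+1}}}(w^A)\le2^{i_k^2}<g_{p_{i_{k+1}}}.$$
So (G) fails, and Theorem 5(ii) applies.

**It is not meagre.** Let $v_1,v_2,\dots$ be a dense sequence of finitely supported vectors, and put $c_k=2\sum_{r\le k}\|v_r\|$. Let $\Delta_A$ be the diagonal operator $e_l\mapsto e_l/P_l(w^A)$. It is bounded and has dense range, so $(\Delta_Av_r)_r$ is dense.

Suppose $1\le k,H\le i$, and $v_1,\dots,v_k$ are supported in $[0,p_i)$. Put
$$y(k,H,i)=\sum_{h=H}^{i^2}\sum_{r=1}^k2^{-h}S^{(hk+r)p_i}v_r .$$
Its norm is at most $2^{-H}c_k$.

Suppose $A$ meets $[H,i]$. Then $h=h_i(A)$ lies in $[H,i^2]$. For $r\le k$, let $n=(hk+r)p_i$. The operator $B_{w^A}^n$ annihilates the terms preceding the term $(h,r)$. By (14), it maps that term to $\Delta_Av_r$ and acts on the later terms as $B^n$. Hence
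$$\|B^n_{w^A}\,y(k,H,i)-\Delta_Av_r\|\le2^{-H}c_k. \tag{15}$$

Let $O_1\supset O_2\supset\cdots$ be dense open sets. We construct closed balls $\mathcal B_k\subset\mathcal B_{k-2}\cap O_k$ with finitely supported centres $x_k$ and radii $0<\rho_k\le1/k$. Start with $\mathcal B_{-1}=\mathcal B_0$ equal to the unit ball. As soon as $\mathcal B_{k-2}$ is known, choose an integer $H_k>H_{k-1}$, where $H_0=0$, such that
$$2^{-H_k}c_k<\min(\rho_{k-2},1/k).$$

When we construct $\mathcal B_k$, both $H_k$ and $H_{k+1}$ are therefore known. Choose $i\ge\max(k,H_{k+1})$ so that $x_{k-2},v_1,\dots,v_k$ are supported in $[0,p_i)$. The point $x_{k-2}+y(k,H_k,i)$ is interior to $\mathcal B_{k-2}$. Only finitely many times $n$ occur in (15), and $\|B_{w^A}\|\le2$. So every $x$ in some neighbourhood of this point satisfies:

**(†)** *If $A$ meets $[H_k,H_{k+1})$ and $r\le k$, then $\|B_{w^A}^nx-\Delta_Av_r\|<1/k$ for some $n$.*

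Choose $\mathcal B_k$ inside this neighbourhood and inside $\mathcal B_{k-2}\cap O_k$.

For one parity of $k$, the union of the intervals $[H_k,H_{k+1})$ belongs to $\mathcal U$. Let $x$ be the common point of the balls of that parity. Every $A\in\mathcal U$ meets infinitely many of these intervals, so (†) gives $x\in HC(W)$. Also $x\in\bigcap_kO_k$. Thus $HC(W)$ meets every dense $G_\delta$ set and is not meagre. ∎

## References

[AG] E. Abakumov and J. Gordon, *Common hypercyclic vectors for multiples of backward shift*, J. Funct. Anal. 200 (2003), 494–504.

[BCM] F. Bayart, F. Costa Jr. and Q. Menet, *Common hypercyclic vectors and dimension of the parameter set*, Indiana Univ. Math. J. 71 (2022); arXiv:2103.13152.

[BL] K. A. Beros and P. B. Larson, *Common hypercyclic vectors for unilateral weighted shifts on $\ell^2$*, arXiv:1904.03782.

[BM] F. Bayart and É. Matheron, *How to get common universal vectors*, Indiana Univ. Math. J. 56 (2007), 553–580.

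[CEMM] F. Costa Jr., R. Ernst, M. Mestiri and A. Mouze, *Existence and non-existence in common hypercyclicity and its frequent variants*, arXiv:2609.19219.

[ChS] K. C. Chan and R. Sanders, *Two criteria for a path of operators to have common hypercyclic vectors*, J. Operator Theory 61 (2009), 191–223.

[Co] F. Costa Jr., *Self-similar fractals and common hypercyclicity*, arXiv:2306.16026.

[CS] G. Costakis and M. Sambarino, *Genericity of wild holomorphic functions and common hypercyclic vectors*, Adv. Math. 182 (2004), 278–306.

[F] K. J. Falconer, *Dimensions and measures of quasi self-similar sets*, Proc. Amer. Math. Soc. 106 (1989), 543–554.

[H] J. E. Hutchinson, *Fractals and self-similarity*, Indiana Univ. Math. J. 30 (1981), 713–747.
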